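\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ee}{\varepsilon}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nonumtheorem}{Theorem}
\numberwithin{equation}{section}

\title{The Almost All Balog--Szemer\'edi--Gowers Theorem\\ for Sets of Arbitrary Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shao's almost all version of the Balog--Szemer\'edi--Gowers theorem concerns two sets of equal size in an abelian group. We remove both restrictions. In any group, if $\Gamma$ omits at most $\delta|B|^2$ pairs of $A\times B$ and $|A\cdot_\Gamma B|\le |A|+K|B|$, then after deleting at most $\ee|B|$ elements from each set, all but $\ee|B|$ of the products lie in $A\cdot_\Gamma B$. Here $\delta=\delta(K,\ee)$ does not depend on $|A|/|B|$. In $\F_p^n$ we find the optimal exponents of $K$ and $\ee$ in $\delta$. We also show that in $\F_p^n$, when the errors in $A$ and in the sumset are measured against $K|B|$, the correct threshold for small fixed $\ee$ is $\exp(-(\log K)^{1/2+o(1)})$. In $\Z$ our bound remains of tower type. We prove that a better type of bound would carry over to the arithmetic removal lemma, and this removes the $\log\log$ loss from Shao's Behrend-type estimate.
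\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite subsets of a group $G$. Given $\Gamma\subset A\times B$, write
\[ A\cdot_\Gamma B=\{ab\colon (a,b)\in\Gamma\}, \]
or $A+_\Gamma B$ if $G$ is abelian. The Balog--Szemer\'edi--Gowers theorem turns a bound on a restricted sumset into a bound on the full sumset of two large subsets, at a polynomial cost. Shao \cite[Theorem 1.1]{Sha} showed that almost nothing is lost when $\Gamma$ contains almost every pair.

\begin{nonumtheorem}[Shao]
For $K\ge1$ and $\ee\in(0,1/2)$ there is $\delta>0$ with the following property. If $A,B$ are $N$-element subsets of an abelian group, $|\Gamma|\ge(1-\delta)N^2$ and $|A+_\Gamma B|\le KN$, then some $A'\subset A$ and $B'\subset B$, both of size at least $(1-\ee)N$, satisfy $|A'+B'|\le|A+_\Gamma B|+\ee N$. In $\F_p^n$ this holds with $\delta=(\ee/K)^{O_p(1)}$.
\end{nonumtheorem}

Bollob\'as, Leader and Tiba \cite[Theorem 12]{BLT} noted that the proof allows $|A|$ and $|B|$ to differ by a bounded factor, on which $\delta$ then depends. Lee \cite{Lee} extended the theorem to more summands of equal size. For arbitrary sizes there are related results in the range of the theorems of Pollard and Kneser, where the sumset has at most about $|A|+|B|$ elements; see \cite{GW} and the references there.

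Our main result shows that neither commutativity nor any relation between $|A|$ and $|B|$ is needed. What matters is the amount by which the restricted product set exceeds $|A|$. For a prime $p$, define $c_p\in(0,1)$ and $C_p$ by
\[ p^{1-c_p}=\inf_{0<x<1}x^{-(p-1)/3}(1+x+\dots+x^{p-1}),\qquad C_p=1+1/c_p. \]
Thus $C_p$ is the exponent in the removal lemma of Fox and Lov\'asz \cite{FL}. For example, $C_2\approx13.239$.

\begin{theorem}\label{thm:main}
Let $G$ be any group, and let $A,B\subset G$ be finite, with $|B|=N\ge1$. Let $K\ge1$ and $\ee\in(0,1/2)$, and suppose that $\delta>0$ is small enough in terms of $K$ and $\ee$ alone. If $\Gamma\subset A\times B$ satisfies
\[ |\Gamma|\ge|A|N-\delta N^2\quad\text{and}\quad|A\cdot_\Gamma B|\le|A|+KN, \]
then there are $A'\subset A$ and $B'\subset B$ with
\begin{equation}\label{eq:main}
|A\setminus A'|\le\ee N,\qquad|B\setminus B'|\le\ee N,\qquad|A'B'\setminus(A\cdot_\Gamma B)|\le\ee N.
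\end{equation}
One can take $1/\delta$ to be a tower of twos of height $O(\log(K/\ee))$. If $G=\F_p^n$, one can take
\begin{equation}\label{eq:ff}
\delta\gg_p\ee^{C_p}(K\log 2K)^{2-C_p}.
\end{equation}
For $K\ge4$ and $\ee\le1/4$, the bound \eqref{eq:ff} is best possible up to a factor $(K/\ee)^{o(1)}$ as $K/\ee\to\infty$, even when $|A|=|B|$.
\end{theorem}

The conclusion \eqref{eq:main} gives $|A'B'|\le|A\cdot_\Gamma B|+\ee N$, so Shao's theorem is a special case. His proof also yields \eqref{eq:main} in that case. In $\F_p^n$ it gives the same power of $\ee$ as \eqref{eq:ff}, but it passes through Freiman models and loses a factor $K^{aC_p}$ with $a>4$. The optimality of \eqref{eq:ff} refers to the conclusion \eqref{eq:main}; we do not determine the exact exponents for the weaker conclusion about $|A'+B'|$.

The number of omitted pairs has to be compared with $N^2$, however large $A$ is. Indeed, if $A$ and $B$ are long intervals, omitting all representations of about $4\ee N$ sums already makes \eqref{eq:main} impossible.

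Theorem~\ref{thm:main} extends the robust $3k-4$ theorem of \cite[Corollary 1.2]{Sha} to sets of any sizes. Other robust forms can be found in \cite{SX,CCSW}.

\begin{corollary}\label{cor:3k}
For every $\ee\in(0,1)$ there is $\delta>0$ with the following property. Let $A,B\subset\Z$ be finite with $|A|\ge|B|=N$, let $|\Gamma|\ge|A|N-\delta N^2$, and suppose that $|A+_\Gamma B|=|A|+N+r$ with $r\le(1-\ee)N-4$. Then there are arithmetic progressions $P,Q$ with a common difference such that
\[ |P|\le|A|+r+\ee N+1,\qquad|Q|\le N+r+\ee N+1,\qquad|A\setminus P|,\ |B\setminus Q|\le\ee N. \]
\end{corollary}

When $K$ is large, it is natural to allow errors of size $\ee KN$ in $A$ and in the sumset. In $\F_p^n$ the dependence on $K$ then becomes subpolynomial, but it does not disappear. For $h,\ell>0$ put
\[ \Lambda(h,\ell)=h+\sqrt{h\ell}\,\log(8+\ell/h). \]

\begin{theorem}\label{thm:prop}
For every prime $p$ there are $C_1,c_1>0$ such that the following holds. Let $K\ge3$ and $\ee\in(0,1/2)$, and put $\ell=\log K$ and $h=\log(\ell/\ee)$.
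\begin{enumerate}
\item[(i)] Let $\delta=\exp(-C_1\Lambda(h,\ell))$. If $A,B\subset\F_p^n$, $|B|=N\ge1$, $|\Gamma|\ge|A|N-\delta KN^2$ and $|A+_\Gamma B|\le|A|+KN$, then there are $A'\subset A$ and $B'\subset B$ with
\[ |A\setminus A'|\le\ee KN,\qquad|B\setminus B'|\le\ee N,\qquad|(A'+B')\setminus(A+_\Gamma B)|\le\ee KN. \]
\item[(ii)] If $\ee\le c_1\ell^{-C_1}$, then (i) is false with $\delta=\exp(-c_1\Lambda(h,\ell))$. If $\ee\le c_1$, it is false with $\delta=\exp(-c_1\sqrt\ell)$. In both cases it stays false when the last requirement is weakened to $|A'+B'|\le|A+_\Gamma B|+\ee KN$.
\end{enumerate}
\end{theorem}

This determines the optimal $\log(1/\delta)$ up to a constant factor when $\ee\le c_1(\log K)^{-C_1}$, and up to a power of $\log\log K$ when $\ee$ is small and fixed. For example, suppose that $|A|=L|B|$ with $L$ large, and that $|A+_\Gamma B|=O(|A|)$. We can keep $99\%$ of each set and obtain $|A'+B'|\le|A+_\Gamma B|+0.01|A|$ as soon as the proportion of omitted pairs is below $\exp(-(\log L)^{1/2+o(1)})$. The balanced theory requires a proportion $L^{-O(1)}$.

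One would most like to replace the tower in Theorem~\ref{thm:main} by a reasonable bound for $G=\Z$. We have not been able to do this. Shao \cite[Proposition 3.1]{Sha} observed that a conclusion of the form \eqref{eq:main} is equivalent to a removal lemma. Our last result shows that even the weaker conclusion about $|A'+B'|$ implies one. Call solutions of $a+b=c$ \emph{disjoint} if they differ in each of the three variables. Let $\delta_\Z(\alpha)$ be the infimum of $t/n^2$ over all $n$ and all $A,B\subset\{1,\dots,n\}$ and $C\subset\Z$ such that $a+b=c$ has exactly $t$ solutions in $A\times B\times C$, including at least $\alpha n$ pairwise disjoint ones. Green's removal lemma \cite{Gre} gives $\delta_\Z(\alpha)>0$, and only tower-type lower bounds are known.

\begin{theorem}\label{thm:Z}
Let $K>2$, and suppose that $D=\ee^{-1}\min(K-2,1)$ is sufficiently large. Every $\delta$ for which Shao's theorem holds in $\Z$ satisfies
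\[ \delta\le\delta_\Z(100D^{-1/2})\le\exp(-c(\log D)^2), \]
where $c>0$ is absolute.
\end{theorem}

The bound in \cite[Theorem 1.4]{Sha} is $\exp(-c(\log D)^2(\log\log D)^{-2})$, and removing the $\log\log$ factor was left open there.

The main step towards Theorem~\ref{thm:main} is a dichotomy. Either $A$ is close to a union of cosets of the group generated by a translate of $B$, or the powers of that translate grow only linearly. In both cases the problem localizes to sets of size comparable to $N$. In $\F_p^n$ we then use a random projection in place of a Freiman model. It only has to keep most of the relevant omitted sums away from the image of $A+_\Gamma B$, and this is why no power of $K$ is lost.

\subsection*{Notation}
We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $|X|$ is at most a constant multiple of $Y$. A subscript $p$ allows the constant to depend on $p$. Logarithms are natural. We write $T^j$, or $jT$ in additive notation, for the $j$-fold product set of $T$.

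\section{Preliminaries}

\subsection{Systems and bad pairs}

A \emph{system} is a triple $(A,B,S)$ of finite subsets of $G$. Its \emph{size} is $\max(|A|,|B|,|S|)$. A pair $(a,b)\in A\times B$ is \emph{bad} if $ab\notin S$. Its \emph{vertices} are $a$, $b$ and $ab$, regarded as members of three disjoint classes.

The system is \emph{$(u,v)$-removable} if all bad pairs can be met by at most $u$ vertices of the first class, $v$ of the second and $u$ of the third. Equivalently, there are $A'\subset A$ and $B'\subset B$ with $|A\setminus A'|\le u$, $|B\setminus B'|\le v$ and $|A'B'\setminus S|\le u$. A system that is not $(u,u)$-removable has more than $u$ bad pairs with no vertex in common, as one sees by taking a maximal such family. When $S=A\cdot_\Gamma B$, every bad pair lies outside $\Gamma$.

\subsection{Removal lemmas}

We use Fox's bound \cite{Fox} in the triangle removal lemma.

\begin{theorem}\label{thm:fox}
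Let $0<\gamma<1/2$. An $n$-vertex graph with at least $\gamma n^2$ edge-disjoint triangles has at least $\tau(\gamma)n^3$ triangles, where $1/\tau(\gamma)$ is a tower of twos of height $O(\log(1/\gamma))$.
\end{theorem}

Part (a) of the next theorem is \cite[Theorem 3]{FL}. Part (b) is due to Kleinberg, Sawin and Speyer \cite{KSS}, with an ingredient supplied by Norin and Pebody; see \cite[Theorem 2]{FL}.

\begin{theorem}\label{thm:fl}
\textup{(a)} If $x_i+y_i=z_i$, $1\le i\le m$, are pairwise disjoint solutions in $\F_p^d$, then $x_i+y_j=z_k$ for at least $(m/p^d)^{C_p}p^{2d}$ triples $(i,j,k)$.

\textup{(b)} There are $p^{(1-c_p)d-o(d)}$ triples $(x_i,y_i,z_i)$ in $\F_p^d$ such that $x_i+y_j=z_k$ if and only if $i=j=k$.
\end{theorem}

\subsection{Systems of bounded size}

The following proof adapts the graph of Kr\'al', Serra and Vena \cite{KSV}. A local version of that graph for abelian groups is described in \cite[Section 2.2]{Sha}.

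\begin{proposition}\label{prop:local}
Let $0<\eta<1/2$. In any group, a system of size at most $M$ with fewer than $\min(\eta^2/16,\tau(\eta^4/128))M^2$ bad pairs is $(\eta M,\eta M)$-removable.
\end{proposition}

\begin{proof}
Suppose not, and let $t$ be the number of bad pairs. Take $m>\eta M$ disjoint bad pairs $(a_i,b_i)$. Let $I$ be the set of $i$ for which $a_i$ and $b_i$ each lie in at most $m/4$ bad pairs. Then $|I|\ge m-8t/m\ge m/2$. Put $A_0=\{a_i\colon i\in I\}$.

For $a,a'\in A_0$, at least $m/2$ elements $b\in B$ satisfy $ab,a'b\in S$. These give distinct representations $a'a^{-1}=(a'b)(ab)^{-1}$ as a quotient of two elements of $S$. Hence $|A_0A_0^{-1}|\le2M^2/m\le2M/\eta$.

Form a tripartite graph with parts $A_0A_0^{-1}$, $A_0$ and $S$ by inserting the triangle $(xa_i^{-1},x,xb_i)$ whenever $i\in I$, $x\in A_0$ and $xb_i\in S$. Each $i\in I$ admits at least $m/4$ values of $x$. Any edge of an inserted triangle determines one of $a_i$, $b_i$, $a_ib_i$, so it determines $i$ and then $x$. The inserted triangles are therefore edge-disjoint.

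After adding isolated vertices if necessary, the number $n$ of vertices satisfies $M\le n\le4M/\eta$. There are at least $m^2/8\ge\eta^4n^2/128$ edge-disjoint triangles, so Theorem~\ref{thm:fox} gives at least $\tau(\eta^4/128)M^3$ triangles. However, every triangle $(v_1,v_2,v_3)$ is determined by $v_2$ and the bad pair $(v_1^{-1}v_2,v_2^{-1}v_3)$. So there are at most $Mt$ triangles, a contradiction.
\end{proof}

\begin{proposition}\label{prop:localff}
A system in $\F_p^n$ of size at most $M$ that is not $(u,u)$-removable has $\gg_pu^{C_p}M^{2-C_p}$ bad pairs.
\end{proposition}

\begin{proof}
Take $m>u$ disjoint bad pairs $(a_i,b_i)$, and note that $m\le M$. Choose $d$ with $8M\le p^d<8pM$, and let $\pi\colon\F_p^n\to\F_p^d$ be a uniformly random linear map. Put $x_i=\pi(a_i)$, $y_i=\pi(b_i)$ and $z_i=x_i+y_i$. Discard $i$ if $z_i\in\pi(S)$, or if $x_i=x_j$, $y_i=y_j$ or $z_i=z_j$ for some $j\ne i$. This has probability at most $(|S|+3m)/p^d\le1/2$, so we can fix $\pi$ for which at least $m/2$ indices remain.

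By Theorem~\ref{thm:fl}(a), there are $\gg_pm^{C_p}M^{2-C_p}$ triples of remaining indices with $x_i+y_j=z_k$. In each of them $k$ is determined by $(i,j)$, and $(a_i,b_j)$ is bad because $\pi(a_i+b_j)\notin\pi(S)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:3k}}

Call a system $(A,B,S)$ \emph{$M$-tight} if
\[ 1\in B,\qquad|B|\le M,\qquad|S|\le|A|+M,\qquad|Ab\setminus S|\le M\ \text{ for all }b\in B. \]
In the next three lemmas we fix such a system and use the following notation. Let $T=B\cup B^{-1}$, and let $H$ be the group generated by $B$. Let $U$ be the union of the left cosets $xH$ that have more than half of their elements in $A$, with $U=\emptyset$ if $H$ is infinite. Put $E=A\triangle U$.

We use the Erd\H os--Heilbronn--Olson function $\phi(g)=|Ag\setminus A|$, which satisfies $\phi(g^{-1})=\phi(g)$ and $\phi(gg')\le\phi(g)+\phi(g')$. Tightness gives $|S\setminus A|=|S|-|A|+|A\setminus S|\le2M$, and so $\phi(b)\le|Ab\setminus S|+|S\setminus A|\le3M$ for $b\in B$. Thus
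\begin{equation}\label{eq:lip}
|S\setminus A|\le2M,\qquad\phi(g)\le3jM\quad(g\in T^j).
\end{equation}
For $g\in H$ we have $Ug=U$, and hence $Eg\triangle E=Ag\triangle A$. It follows that
\begin{equation}\label{eq:E}
\phi(g)=|E|-|Eg\cap E|\quad(g\in H),\qquad\max_{g\in H}\phi(g)\ge|E|/2.
\end{equation}
To see the inequality when $H$ is finite, average over $g$ and note that $E$ occupies at most half of every left coset. When $H$ is infinite, take $g\in H\setminus E^{-1}E$.

\begin{lemma}\label{lem:growth}
If $j\ge1$ and $|E|\ge12jM$, then $|T^j|\le72jM$.
\end{lemma}

\begin{proof}
Join $1$ to an element of $H$ with $\phi\ge|E|/2$ by a path whose steps are right multiplications by elements of $T$. Each step changes $\phi$ by at most $3M$. So for every integer $0\le i\le|E|/(18jM)$, the path contains a point $g_i$ with $9ijM-3M<\phi(g_i)\le9ijM$.

By \eqref{eq:lip}, the values of $\phi$ on $g_iT^j$ lie in the interval $((9i-6)jM,(9i+3)jM]$. Hence the sets $g_iT^j$ are disjoint. On their union we have $\phi\le|E|/2+3jM\le3|E|/4$, that is, $|Eg\cap E|\ge|E|/4$. Since $\sum_{g\in G}|Eg\cap E|=|E|^2$, the union has at most $4|E|$ elements. There are at least $|E|/(18jM)$ values of $i$, and the lemma follows.
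\end{proof}

When $E$ is small, we pass to complements inside $U$.

\begin{lemma}\label{lem:split}
The systems
\[ (A\setminus U,\ B,\ S\setminus U)\quad\text{and}\quad(U\setminus S,\ B^{-1},\ U\setminus A) \]
have size at most $|E|+2M$, and neither has more bad pairs than $(A,B,S)$. If both are $(u,v)$-removable, then $(A,B,S)$ is $(2u,2v)$-removable.
\end{lemma}

\begin{proof}
The size bound follows from $|S\setminus A|\le2M$ and $|A\setminus S|\le M$. For $b\in B$ we have $a\in U$ if and only if $ab\in U$. Thus the bad pairs of $(A,B,S)$ with $a\notin U$ are exactly those of the first system. The map $(a,b)\mapsto(ab,b^{-1})$ is a bijection from the bad pairs with $a\in U$ to those of the second system, and it exchanges the first and third vertices. The remaining claims follow.
\end{proof}

In a vector space, linear growth cannot continue for long, so $E$ is always small.

\begin{lemma}\label{lem:Eff}
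If $G=\F_p^n$, then $|E|\ll_pM\log(2M/|B|)$.
\end{lemma}

\begin{proof}
Let $i_0$ be the least positive integer with $(5/4)^{i_0}|B|>72pi_0M$. Then $i_0\ll_p\log(2M/|B|)$. Suppose for a contradiction that $|E|\ge12pi_0M$.

Start with the subspace $V=\{0\}$, and write $X=T+V$. As long as some $b\in T$ has $|(X+b)\setminus X|\ge|X|/4$, adjoin $b$ to $V$. After $i\ge1$ steps we have $X\subset(pi)T$ and $|X|\ge(5/4)^i|B|$. By Lemma~\ref{lem:growth}, the process stops after $r<i_0$ steps.

The final set $X$ is symmetric and $V$-invariant, so $|(X+x)\setminus X|<|X|/4$ for every $x\in X$. We finish with a standard argument going back to Fournier \cite{Fou}. By subadditivity, $X+x$ meets $X$ for every $x\in4X$. Hence $4X\subset X-X=2X$, so $2X$ is a subgroup. It follows that $H=2T+V\subset(2+pr)T\subset(pi_0)T$. Now \eqref{eq:lip} and \eqref{eq:E} give $|E|\le6pi_0M$, a contradiction.
\end{proof}

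\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $S=A\cdot_\Gamma B$ and $M=KN$. There are at most $\delta N^2$ bad pairs, and we must show that $(A,B,S)$ is $(\ee N,\ee N)$-removable. We may assume that $\delta\le\ee/8$.

Call a vertex \emph{heavy} if it lies in more than $N/4$ bad pairs. Each class has at most $4\delta N\le\ee N/2$ heavy vertices. Let $B_0$ be the set of elements of $B$ that are not heavy, so that $|B_0|\ge3N/4$. Multiplying $B$ and $S$ on the right by a common element, we may assume that $1\in B_0$. Then $(A,B_0,S)$ is $M$-tight, and we define $T$ and $E$ using this system.

Suppose first that $G=\F_p^n$. By Lemma~\ref{lem:Eff}, the two systems of Lemma~\ref{lem:split} have size $O_p(KN\log2K)$. If $\delta$ is a small enough multiple of $\ee^{C_p}(K\log2K)^{2-C_p}$, then Proposition~\ref{prop:localff} shows that both are $(\ee N/4,\ee N/4)$-removable. Applying Lemma~\ref{lem:split} and deleting $B\setminus B_0$ gives \eqref{eq:main}.

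Now let $G$ be arbitrary. If $|E|<36M$, the two systems have size at most $38KN$. We then conclude in the same way, using Proposition~\ref{prop:local} with $\eta=\ee/(152K)$.

If $|E|\ge36M$, then $|T^3|\le216M$ by Lemma~\ref{lem:growth}. Let $A_1$ be the set of first vertices of the bad pairs that have no heavy vertex. We claim that
\begin{equation}\label{eq:A1}
|A_1B_0|\ll K^3N.
\end{equation}
To prove this, count the triples $(x,g,g')\in G\times T^3\times T^3$ with $xg\in S$ and $xg'\notin A$. For fixed $g$ and $g'$, the number of choices of $x$ is
\[ |Sg^{-1}g'\setminus A|\le|S\setminus A|+\phi(g^{-1}g')\le20M \]
by \eqref{eq:lip}. So there are $O(M^3)$ triples.

On the other hand, let $x\in aB_0$, where $(a,b)$ is a bad pair with no heavy vertex. Since $a$ and $ab$ are not heavy,
\[ |aB_0\cap S|\ge N/2\quad\text{and}\quad|abB_0^{-1}\setminus A|\ge N/2. \]
Both $aB_0$ and $abB_0^{-1}$ are contained in $xT^3$. Hence every $x\in A_1B_0$ occurs in at least $N^2/4$ triples, which proves \eqref{eq:A1}.

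The system $(A_1,B_0,S\cap A_1B_0)$ thus has size $O(K^3N)$. Its bad pairs are bad for $(A,B,S)$, and they include all those without a heavy vertex. By Proposition~\ref{prop:local} with $\eta\gg\ee/K^3$, it is $(\ee N/2,\ee N/2)$-removable once $1/\delta$ exceeds a tower of height $O(\log(K/\ee))$. Removing the heavy vertices as well gives \eqref{eq:main}.

It remains to prove that \eqref{eq:ff} is optimal. Let $K\ge4$ and $\ee\le1/4$, with $K/\ee$ large. We can choose $d$ with $p^d=(K/\ee)^{1/c_p-o(1)}\ge K/\ee$ such that Theorem~\ref{thm:fl}(b) provides at least $14\ee p^d/K$ triples. Put $N=\lceil4p^d/K\rceil$ and $m=\lfloor3\ee N\rfloor+1$. Then $m\le N\le p^d$ and $m\le14\ee p^d/K$.

Work in $\F_p^d\times\F_p^2$, and let $e_1,e_2$ be a basis of $\F_p^2$. Let $A$ consist of the points $(x_i,0)$ with $i\le m$, together with $N-m$ points of $\F_p^d\times\{e_1\}$. Define $B$ similarly, using the $y_i$ and $e_2$. Then $|A+B|\le4p^d\le KN$. Let $\Gamma$ omit just the pairs $((x_i,0),(y_i,0))$. These are $m>3\ee N$ disjoint bad pairs, so \eqref{eq:main} fails. Finally,
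\[ m/N^2\le\ee Kp^{-d}=\ee^{C_p}K^{2-C_p}(K/\ee)^{o(1)}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3k}]
Apply Theorem~\ref{thm:main} with $K=2$ and with $\ee/4$ in place of $\ee$. Write $|A'+B'|=|A'|+|B'|-1+r'$. Then
\[ r'\le r+1+3\ee N/4\le\min(|A'|,|B'|)-3. \]
Under this condition, the theorem of Lev--Smeliansky and Stanchescu \cite{LS,Sta} gives progressions $P\supset A'$ and $Q\supset B'$ with a common difference and $|P\setminus A'|,|Q\setminus B'|\le r'$. These have the required properties.
\end{proof}

\section{Subpolynomial bounds: Proof of Theorem \ref{thm:prop}(i)}

We need a removal lemma in which far fewer vertices may be removed from the second class than from the other two. Its algebraic input is an unbalanced form of the argument of Croot--Lev--Pach and Ellenberg--Gijswijt \cite{CLP,EG}. For real $x$, let $\mu(x)$ be the number of points of $\{0,\dots,p-1\}^d$ whose coordinates sum to at most $x$.

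\begin{lemma}\label{lem:poly}
Let $x_i+y_i=z_i$ in $\F_p^d$ for $1\le i\le m$. Suppose that $x_i+y_k=z_j$ implies $i=j$, and that no value occurs more than $L$ times among the $y_i$. Then for every $s>0$,
\[ m\le L\mu(2s)+2\mu\big(\tfrac{(p-1)d}2-s\big). \]
\end{lemma}

\begin{proof}
Let $Y=\{y_1,\dots,y_m\}$. The polynomial functions of degree at most $(p-1)d-2s$ have codimension at most $\mu(2s)$ among all functions $\F_p^d\to\F_p$. Those supported on $Y$ therefore form a space of dimension at least $|Y|-\mu(2s)$. A space of functions of dimension $r$ has a member that is nonzero at $r$ or more points. So we can choose such a polynomial $f$ vanishing at no more than $\mu(2s)$ points of $Y$.

The matrix $(f(z_j-x_i))_{i,j}$ is diagonal, with at least $m-L\mu(2s)$ nonzero entries. Every monomial of $f(z-x)$ has degree at most $(p-1)d/2-s$ in $x$ or in $z$. Grouping the monomials by this factor shows that the rank is at most $2\mu((p-1)d/2-s)$.
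\end{proof}

The next proof follows the strategy of Fox and Lov\'asz \cite{FL}, which is to regularize the degrees and then sample. We combine the sampling with the projection used in Proposition~\ref{prop:localff}. Note that $\Lambda$ is homogeneous of degree one and increasing in both variables.

\begin{proposition}\label{prop:unbal}
Let $L\ge3$ and $0<\eta<1/2$, and put $\ell=\log L$ and $h=\log(\ell/\eta)$. If $C_0$ is large enough in terms of $p$, then every system in $\F_p^n$ of size at most $M$ with at most $e^{-C_0\Lambda(h,\ell)}M^2/L$ bad pairs is $(\eta M,\eta M/L)$-removable.
\end{proposition}

\begin{proof}
Suppose that $(A,B,S)$ is a counterexample.

\emph{Step 1: regularization.} Put $t_*=M^2/L$ and $F(t)=t\log^2(t_*/t)$. This function is increasing on $(0,e^{-2}t_*]$, and that interval contains the initial number $t_0$ of bad pairs.

When there are currently $t\ge1$ bad pairs, put $\Delta=F(t)/(\eta M)$. If a vertex of the first or third class lies in more than $\Delta$ bad pairs, remove it at cost $1/(\eta M)$. Otherwise, if a vertex of the second class lies in more than $L\Delta$ bad pairs, remove it at cost $L/(\eta M)$. Here removing a vertex of the third class means adding it to $S$. Repeat for as long as possible.

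A step that lowers $t$ to $t'$ costs at most $(t-t')/F(t)$. The total cost is therefore at most
\[ \int_0^{t_0}\frac{dx}{F(x)}=\frac1{\log(t_*/t_0)}\le1. \]
Since the system is not removable, the process ends with $t\ge1$. We keep the notation $(A,B,S)$, $t$ and $\Delta$ for the final system, in which $|S|\le2M$. Put $\lambda=\log(t_*/t)$, so that
\begin{equation}\label{eq:lambda}
\lambda\ge C_0\Lambda(h,\ell),\qquad\Delta=\frac{t\lambda^2}{\eta M},\qquad\frac M\Delta=\frac{\eta Le^\lambda}{\lambda^2}.
\end{equation}
We have $\Delta\ge1$ because a bad pair remains, and $\Delta\le M$ because $C_0$ is large.

\emph{Step 2: sampling.} Choose powers $q$ and $Q$ of $p$ with $20\Delta\le q<20p\Delta$ and $100pM\le Q<100p^2M$. Write $Q=qp^d$, so that
\begin{equation}\label{eq:d}
5M/\Delta\le p^d\le5p^2M/\Delta.
\end{equation}
Let $W$ be a vector space of order $q$. Choose a linear map $\pi=(\pi_1,\pi_2)\colon\F_p^n\to W\times\F_p^d$ and elements $\alpha,\beta\in W$, uniformly and independently.

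Call a bad pair $(a,b)$ \emph{selected} if $\pi_1(a)=\alpha$ and $\pi_1(b)=\beta$. This has probability $q^{-2}$, and conditionally on it $\pi$ is still uniform. A selected pair $(a,b)$, with $c=a+b$, is \emph{clean} if the following hold:
\begin{enumerate}
\item[(1)] $\pi(c)\notin\pi(S)$ and $\pi(b)\notin\pi(B\setminus\{b\})$;
\item[(2)] no other selected pair has first vertex $a$;
\item[(3)] fewer than $L$ other selected pairs have second vertex $b$;
\item[(4)] no other selected pair $(a',b')$ has $\pi(a'+b')=\pi(c)$.
\end{enumerate}
Given that $(a,b)$ is selected, (1) fails with probability at most $3M/Q$. By the degree bounds and Markov's inequality, (2) and (3) each fail with probability at most $\Delta/q$.

For (4), write $c'=a'+b'$. The bad pairs with $c'=c$ contribute at most $\Delta/q$ to the probability of failure. At most $|A|+(p-1)|B|\le pM$ pairs have $c'\ne c$ and $b'-b\in\F_p(c'-c)$, and each contributes at most $1/Q$. For every remaining bad pair, $b'-b$ and $c'-c$ are linearly independent, so it contributes at most $1/(qQ)$. Since $t\le\Delta M$, the total probability of failure is at most
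\[ \frac{(p+3)M}Q+\frac{3\Delta}q+\frac t{qQ}<\frac12. \]
We may therefore fix a choice with $m\ge t/(2q^2)$ clean pairs $(a_i,b_i)$. By \eqref{eq:lambda},
\[ m\ge\theta p^d,\qquad\text{where }\theta=\frac\eta{4000p^3\lambda^2}. \]

\emph{Step 3: the polynomial method.} Put $x_i=\pi_2(a_i)$, $y_i=\pi_2(b_i)$ and $z_i=x_i+y_i$. If $x_i+y_k=z_j$, then $\pi(a_i+b_k)=\pi(a_j+b_j)$. By (1), the pair $(a_i,b_k)$ is bad, and so it is selected. It equals $(a_i,b_i)$ by (2) and $(a_j,b_j)$ by (4), so $i=j$. By (1) and (3), no value occurs more than $2L$ times among the $y_i$.

Apply Lemma~\ref{lem:poly} with $s=p\sqrt{d\kappa}$, where $\kappa=\log(4/\theta)$. Hoeffding's inequality gives $\mu((p-1)d/2-s)\le e^{-\kappa}p^d=\theta p^d/4$. Using \eqref{eq:lambda} and \eqref{eq:d}, we obtain
\[ \mu(2s)\ge\frac{\theta p^d}{4L}\ge\theta^2e^\lambda. \]
For $x>0$ and $z=x/(x+d)$ we have $\mu(x)\le z^{-x}(1-z)^{-d}\le(e(1+d/x))^x$. Hence $\lambda\ll_p\Lambda(\kappa,d)$. As $\kappa\ll_ph+\log\lambda$ and $d\ll_p\ell+\lambda$, this gives
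\[ \lambda\ll_p\Lambda(h+\log\lambda,\ \ell+\lambda). \]
If $\lambda\le\ell$, then $\log\lambda\le h$, and so $\lambda\ll_p\Lambda(h,\ell)$. If $\lambda>\ell$, then dividing by $\lambda$ gives $\Lambda((h+\log\lambda)/\lambda,2)\gg_p1$. Since $\Lambda(x,2)\to0$ as $x\to0$, this forces $\lambda\ll_ph+\log\lambda$, and hence $\lambda\ll_ph$. Both cases contradict \eqref{eq:lambda} when $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}(i)]
Put $S=A+_\Gamma B$. Delete from $B$ the elements that lie in more than $KN$ bad pairs. There are at most $\delta N\le\ee N/2$ of them. After a translation, the resulting system is $KN$-tight.

By Lemma~\ref{lem:Eff}, the two systems of Lemma~\ref{lem:split} have size at most $M=C'\ell KN$, where $C'\ge1$ depends only on $p$. Each has at most $\delta KN^2\le\delta M^2/K$ bad pairs. Apply Proposition~\ref{prop:unbal} with $L=K$ and $\eta=\ee/(4C'\ell)$, noting that $\log(\ell/\eta)\ll_ph$. If $C_1$ is large enough, both systems are $(\ee KN/4,\ee N/4)$-removable. Lemma~\ref{lem:split} completes the proof.
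\end{proof}

\section{Non-polynomial bounds in the integers: Proof of Theorem \ref{thm:Z}}

To refute a bound on $|A'+B'|$, it is not enough to find omitted sums that survive all deletions, because the deletions may destroy many other sums. We avoid estimating this effect by passing to a pair of sets for which it is small. A similar pigeonhole argument over successive deletions appears in \cite[Section 4]{BLT}.

\begin{lemma}\label{lem:stable}
Let $A_0,B_0,C$ be finite subsets of an abelian group. Let $u,v\ge0$ and $s\ge1$ be integers, and let $m,R>0$. Suppose that
\[ |(A+B)\cap C|\ge m\quad\text{and}\quad|A+B|\ge|A_0+B_0|-R \]
whenever $A$ and $B$ arise from $A_0$ and $B_0$ by deleting at most $su$ and $sv$ elements respectively. Then for some $0\le j<s$ there are sets $A$ and $B$, obtained by deleting exactly $ju$ and $jv$ elements, such that
\[ |A'+B'|\ge|(A+B)\setminus C|+m-R/s \]
for all $A'\subset A$ and $B'\subset B$ with $|A\setminus A'|\le u$ and $|B\setminus B'|\le v$.
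\end{lemma}

\begin{proof}
Since $m>0$, we have $su<|A_0|$ and $sv<|B_0|$. For $0\le j\le s$, let $f(j)$ be the least size of a sumset obtained by deleting exactly $ju$ and $jv$ elements. As $f(0)-f(s)\le R$, some $j<s$ has $f(j+1)\ge f(j)-R/s$. Choose $A$ and $B$ attaining $f(j)$. Then
\[ |A'+B'|\ge f(j+1)\ge|A+B|-R/s\ge|(A+B)\setminus C|+m-R/s.\qedhere \]
\end{proof}

In each application, $\Gamma$ will be the set of pairs whose sum is not in $C$, so that $A+_\Gamma B=(A+B)\setminus C$.

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Put $\kappa=\min(K-2,1)$ and $\alpha=100D^{-1/2}$. Take $X,Y\subset\{1,\dots,n\}$ and $C\subset\Z$ with $t$ solutions of $x+y=c$, including $m\ge\alpha n$ pairwise disjoint ones. Discard all elements not used by these $m$ solutions. Then $|X|=|Y|=m$, the set $C$ consists of positive integers, and there are at most $t$ solutions.

As in \cite{Sha}, we bring the doubling close to $2$ by adding a long interval. Let $l=\lceil4n/\kappa\rceil$ and $P=\{-n-l+1,\dots,-n\}$, and put $A_0=X\cup P$ and $B_0=Y\cup P$. No sum involving $P$ lies in $C$. Also
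\[ |A_0|=|B_0|=l+m\le6n/\kappa,\qquad|A_0+B_0|\le2l+4n-1\le Kl. \]
Take $u=v=\lfloor\ee(l+m)\rfloor\le6n/D$ and $s=\lceil20/\alpha\rceil$. Then $su\le126n/(\alpha D)\le m/4$.

Delete at most $su$ elements from each of $A_0$ and $B_0$. At least $m/2$ of the disjoint solutions survive. Both sets still have at least $l$ elements, so their sumset has at least $2l-1$. Lemma~\ref{lem:stable} thus applies with $R=4n$ and with $m/2$ in place of $m$.

We obtain sets $A$ and $B$ of a common size $N$, where $l\le N\le l+m$, with $|A+B|\le KN$. Whenever $A'\subset A$ and $B'\subset B$ have size at least $(1-\ee)N$,
\[ |A'+B'|-|A+_\Gamma B|\ge\frac{\alpha n}2-\frac{\alpha n}5>\frac{6n}D\ge\ee N. \]
Since $N\ge n$, the set $\Gamma$ omits at most $(t/n^2)N^2$ pairs. Hence $\delta<t/n^2$, and taking the infimum gives $\delta\le\delta_\Z(\alpha)$.

Finally, Behrend's construction \cite{Beh} gives some $n\ge\exp(c'\log^2(1/\alpha))$ and a set $X\subset\{1,\dots,n\}$ of size at least $\alpha n$ with no nontrivial three-term progression. Here $c'>0$ is absolute. Taking $Y=X$ and $C=\{2x\colon x\in X\}$ shows that $\delta_\Z(\alpha)\le1/n$.
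\end{proof}

\section{Unbalanced examples: Proof of Theorem \ref{thm:prop}(ii)}

Let $G$ be a finite vector space over $\F_p$, and let $J\ge1$. We say that $A,B,C\subset G$ form a \emph{$(J,\theta)$-configuration} if the solutions of $a+b=c$ in $A\times B\times C$ have two properties.
\begin{itemize}
\item Every $b\in B$ lies in at most $\theta|G|$ solutions.
\item There is a nonempty family $\cT$ of solutions in which every $a$ and every $c$ occurs at most $J|\cT|/|G|$ times, and every $b$ at most $J|\cT|/|B|$ times.
\end{itemize}
Say that $\delta$ \emph{fails} if the statement in Theorem~\ref{thm:prop}(i), weakened as in (ii), is false for this $\delta$ and the given $K$ and $\ee$.

\begin{lemma}\label{lem:config}
If some space $G_0$ with $|G_0|\le K/2$ contains a $(J,\theta)$-configuration, and $\ee\le1/(100pJ^2)$, then $\delta=\theta$ fails.
\end{lemma}

\begin{proof}
Let $N_0$ be the size of the second set of the configuration. Choose $G=G_0\times V$ with $KN_0/(2p)<|G|\le KN_0/2$. Multiply the first and third sets by $V$, and the second by $\{0\}$. This gives a $(J,\theta)$-configuration $A_0,B_0,C$ in $G$.

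Put $u=\lfloor\ee KN_0\rfloor\le2p\ee|G|$, $v=\lfloor\ee N_0\rfloor$ and $s=\lceil4J\rceil$. Deleting $su$ elements of $A_0$ and $sv$ of $B_0$ destroys at most a proportion $(10p+5)\ee J^2<1/2$ of $\cT$. The surviving solutions have at least $|G|/(2J)$ distinct sums.

Apply Lemma~\ref{lem:stable} with $m=|G|/(2J)$ and $R=|G|$. The resulting set $B$ has size $N$ between $N_0/2$ and $N_0$. So $|A+_\Gamma B|\le|G|\le KN$, and $\Gamma$ omits at most $\theta|G|N\le\theta KN^2$ pairs. All permitted $A'$ and $B'$ satisfy
\[ |A'+B'|-|A+_\Gamma B|\ge|G|/(4J)>2p\ee|G|\ge\ee KN.\qedhere \]
\end{proof}

Both of our configurations use layers of a cube, in the spirit of the induced matchings of Fischer et al.\ \cite{Fis}. Let $n=pr$ and $1\le k\le r/2$, and let $Y\subset\F_p^n$ be the set of vectors with $k$ ones and $n-k$ zeros. Put $D_0=\binom rk$ and $D_1=\binom{r+k}k$. Then
\begin{equation}\label{eq:binom}
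D_0\le D_1\le(1+2k/r)^kD_0\le e^{2k^2/r}D_0.
\end{equation}

\begin{lemma}\label{lem:layers}
For large $r$, the space $\F_p^n$ contains an $(O_p(1),e^{-\sqrt r/8})$-configuration.
\end{lemma}

\begin{proof}
Take $k=\lceil\sqrt r\rceil$ and $B=Y$. Let $A$ be the set of vectors with at least $r$ zeros, and $C$ the set of vectors with at most $r-3k/4$ zeros. In any solution, $a$ vanishes on at least three quarters of the support of $b$. By Hoeffding's inequality, each $b$ lies in at most $e^{-k/8}p^n$ solutions.

Let $X$ be the set of vectors with between $r$ and $r+k/4$ zeros and at most $r$ ones. The central limit theorem gives $|X|\gg_pp^n$. If $a\in X$ and $b\in Y$ is supported on the zeros of $a$, then $a+b\in C$. Let $\cT$ consist of these solutions, so that $|\cT|\ge D_0|X|$. Every $a$ and every $c$ occurs at most $D_1$ times, and $D_1\ll D_0$ by \eqref{eq:binom}. By symmetry, all $b\in Y$ occur equally often.
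\end{proof}

To gain the logarithmic factor in $\Lambda$, we hash the layers onto a Behrend sphere. Random hashing of this kind goes back to Coppersmith and Winograd \cite{CW}; see also \cite{KSS}. Here we arrange for only the second set to become sparse.

\begin{lemma}\label{lem:hash}
Let $r$ be large in terms of $p$, and let $\sqrt r/20\le k\le r/10$. Some space of order at most $p^{2n}$ contains a $(J,\theta)$-configuration with
\[ J\le48n^3(n+1)^pe^{2k^2/r},\qquad\theta\le(k/r)^{k/8}. \]
\end{lemma}

\begin{proof}
Let $X\subset\F_p^n$ consist of the vectors in which each symbol occurs $r$ times. Let $Z$ consist of those with $r-k$ zeros, $r+k$ ones and $r$ copies of every other symbol. Call $(x,y)\in X\times Y$ \emph{admissible} if $x+y\in Z$. This happens exactly when $y$ is supported on the zeros of $x$.

Each $x\in X$ lies in $D_0$ admissible pairs, each $y\in Y$ lies in $D_0|X|/|Y|$, and each $z\in Z$ is the sum of $D_1$ of them. In particular $D_0|X|=D_1|Z|$. Since $|X|$ is the largest multinomial coefficient, $|X|\ge p^n/(n+1)^p$.

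Choose a prime $q$ with $n^3<q\le2n^3$, and let $d$ be the largest integer with $q^d\le D_0$. Then $d\le n$. For some $\rho\le n^3$, at least $n^{d-3}$ points $\sigma\in\{1,\dots,n\}^d$ have $\sigma\cdot\sigma=\rho$. Choose distinct such points $\sigma_v$, indexed by an $\F_p$-vector space $V$ with $|V|\ge n^{d-3}/p$. Regard them as a subset $\Sigma$ of $\F_q^d$. By the Cauchy--Schwarz inequality and $\rho<q$,
\begin{equation}\label{eq:sphere}
\sigma_v\cdot\sigma_{v'}=\rho\ \text{ in }\F_q\quad\Longleftrightarrow\quad v=v'.
\end{equation}
We have $|V|\le q^d\le p^n$. Also $q\le n^4$ and $D_0\ge(r/k)^k$, so for large $r$,
\[ \log|V|\ge\tfrac14k\log(r/k)-4\log n-\log p\ge\tfrac18k\log(r/k). \]

Choose $\psi_1,\dots,\psi_n,w\in\F_q^d$ and $\gamma\in\F_q$ uniformly and independently. Put $\psi(x)=\sum_ix_i\psi_i$, reading each $x_i$ as an integer in $\{0,\dots,p-1\}$. Adding an admissible pair involves no reduction modulo $p$, so $\psi(x+y)=\psi(x)+\psi(y)$ for such pairs. In $G=V\times\F_p^n$, define
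\begin{align*}
A&=\{(v,x)\colon x\in X,\ \sigma_v\cdot\psi(x)=\gamma\},\\
B&=\{(0,y)\colon y\in Y,\ \psi(y)+w\in\Sigma\},\\
C&=\{(v,z)\colon z\in Z,\ \sigma_v\cdot(\psi(z)+w)=\gamma+\rho\}.
\end{align*}
By \eqref{eq:sphere}, the solutions of $a+b=c$ correspond to the triples $(v,x,y)$ with $(x,y)$ admissible and
\begin{equation}\label{eq:survive}
\psi(y)+w=\sigma_v,\qquad\sigma_v\cdot\psi(x)=\gamma.
\end{equation}
In particular $b$ determines $v$, so each $b$ lies in at most $p^n$ solutions. We can therefore take $\theta=1/|V|$.

Fix $v$ and an admissible pair $(x,y)$. The event \eqref{eq:survive} has probability $q^{-d-1}$, and conditionally on it $\psi$ is still uniform. So $\psi(y')-\psi(y)$ is conditionally uniform for every $y'\in Y\setminus\{y\}$. The conditional expected number of solutions through $(v,x)$ is then at most $1+D_1q^{-d}\le2D_1q^{-d}$, and the same holds for $(v,x+y)$. Similarly, the conditional expectation of $|B|$ is at most $2|V||Y|q^{-d}$.

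Put the solution into $\cT$ if none of these three quantities exceeds six times its bound. By Markov's inequality this has conditional probability at least $1/2$. Hence for some choice of $\psi$, $w$ and $\gamma$,
\[ |\cT|\ge\tfrac12|V||X|D_0q^{-d-1},\qquad|B|\le12|V||Y|q^{-d}. \]
Each $a$ and each $c$ occurs in $\cT$ at most $12D_1q^{-d}\le24q|\cT|/(|V||Z|)$ times. Each $b$ occurs at most $D_0|X|/|Y|\le24q|\cT|/|B|$ times. So we can take $J=24qp^n/|Z|$, which satisfies the stated bound by \eqref{eq:binom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}(ii)]
We may enlarge $C_1$, and we take $c_1$ small in terms of $p$.

First, $\delta=3\ee$ always fails. To see this, let $B$ be a subspace of order $N\ge1/\ee$, and let $A\supset B$ be a much larger subspace. Let $\Gamma$ omit all representations of $\lfloor2\ee KN\rfloor+1$ sums, which is at most $3\ee KN^2$ pairs. Then all permitted $A'$ and $B'$ have $|A'+B'|\ge|A|-\ee KN>|A+_\Gamma B|+\ee KN$.

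Put $r=\lfloor\ell/(4p\log p)\rfloor$ and $n=pr$. When $r$ is large we have $p^{2n}\le\sqrt K\le K/2$. For large $\ell$ and $\ee\le c_1$, Lemmas~\ref{lem:config} and~\ref{lem:layers} show that $\exp(-c_1\sqrt\ell)$ fails. For bounded $\ell$ this follows from the previous paragraph.

Now let $\ee\le c_1\ell^{-C_1}$. Then $h\ge C_1\log\ell+\log(1/c_1)$ and $\ee\le e^{-h/2}$. If $h>r$, then $\Lambda(h,\ell)\ll_ph$, and the failure of $3\ee$ is enough.

If $h\le r$, then $r$ is large, and we apply Lemma~\ref{lem:hash} with $k=\lfloor\sqrt{hr}/10\rfloor$. Since $n\le\ell$ and $2k^2/r\le h/50$, we get $J\le e^{h/10}$, and so $100pJ^2\ee\le1$. By Lemma~\ref{lem:config}, $\delta=\theta$ fails, where
\[ \log(1/\theta)\ge\tfrac18k\log(r/k)\gg_p\sqrt{h\ell}\,\log(8+\ell/h)\gg\Lambda(h,\ell).\qedhere \]
\end{proof}

\end{document}
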